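# Gröbner criteria for coloured operads: a converse and a finite spectral test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharitonov and Khoroshkin proved that a coloured operad with a quadratic Gröbner basis is Koszul. We replace their hypothesis by one that is necessary and sufficient. Young tableaux take the place of tree monomials, and no order has to be chosen. We also prove a finite test: an operad is Koszul if one explicit matrix in weight three has a large enough spectral gap. The test applies to operads with no convergent quadratic rewriting system, and its constant is optimal up to a factor of two.

## 1. Introduction

### Known results

Kharitonov and Khoroshkin [KK, Theorem 3.12] proved the following in characteristic zero. *A coloured operad with a quadratic Gröbner basis is Koszul, and its Koszul dual also has such a basis.* This extends the one-colour criteria of Hoffbeck [H] and Dotsenko–Khoroshkin [DK].

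Since then, Malbos and Ren [MR] have replaced the monomial order by termination of rewriting. Stoeckl [St] has treated groupoids of colours. Khoroshkin [Kh] has applied convergent coloured rewriting to dioperads.

These are sufficient conditions. A Koszul operad need not have a quadratic Gröbner basis [D, Theorem 4.2]. For associative algebras, Backelin's distributivity criterion [B] is necessary and sufficient. I know of no earlier counterpart for operads whose relations change the shape of a tree.

### Setting

There are finitely many colours. Let $\mathcal P=\mathcal F(E)/(R)$, where $E$ is finite-dimensional, possibly graded, and has arities between $1$ and $a$. We assume $R\subset\mathcal F(E)^{(2)}$. The superscript is the *weight*, that is, the number of generators.

Symmetric operads are regarded as shuffle operads, which does not change the bar complex [DK, KK]. For nonsymmetric operads we use planar trees. A *profile* is a list of input colours together with an output colour. "Edge" means internal edge. The field is $\mathbb C$ unless stated otherwise.

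Fix a profile and $n\ge2$. Let $H$ be the space of $E$-decorated trees of this profile with $n$ edges, labelled bijectively by $[n]=\{1,\dots,n\}$. The group $\mathfrak S_n$ permutes the edge labels. Let $R_i\subset H$ be the span of the relations inserted at edge $i$, with all other edges keeping their labels. Then $gR_i=R_{g(i)}$.

We call such data $(H,R_\bullet)$ a *system*. The systems just constructed are the *systems of $\mathcal P$*. Put $s=(n-1\ \ n)$.

**Initial spaces.** Write $H=\bigoplus_\nu W_\nu\otimes V_\nu$, where $V_\nu$ is the irreducible $\mathfrak S_n$-module with Young diagram $\nu$. The sum $Z$ of all transpositions acts on $V_\nu$ by $\operatorname{cont}(\nu)$. This is the sum of the contents (column minus row) of the boxes of $\nu$.

For a subspace $X\subset H$, let $\operatorname{in}X$ be the span of the highest $Z$-eigencomponents of its elements. Equivalently, $\operatorname{in}X=\lim_{t\to\infty}t^ZX$. The space $\operatorname{in}R_n$ is invariant under $Z$ and $\mathfrak S_{n-1}$. The boxes that can be added to a given diagram have distinct contents, so
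$$\operatorname{in}R_n=\bigoplus_{\nu,b}W_{\nu,b}\otimes V_{\nu-b},\qquad W_{\nu,b}\subset W_\nu ,$$
where $b$ runs over the removable boxes of $\nu$.

**Definition.** A system is *Young–Gröbner* if

* **(Y1)** $W_{\nu,b}\subset W_{\nu,b'}$ whenever $b'$ lies to the right of $b$;
* **(Y2)** $\dim H/(R_n+(1-s)H)=\dim H/(\operatorname{in}R_n+(1-s)H)$.

Condition (Y2) plays the role of Buchberger's criterion: a pair of edges produces no new leading terms.

**Definition.** A *metric* is an $\mathfrak S_n$-invariant Hermitian inner product on $H$. Let $Q_i$ be the orthogonal projection onto $R_i$. The *defect* of the metric is the least $\delta\ge0$ such that every nonzero eigenvalue of $Q_{n-1}+Q_n$ on the fixed space $H^s$ is at least $1-\delta$.

### New results

**Theorem A.** *The following are equivalent.*

1. *$\mathcal P$ is Koszul.*
2. *Every system of $\mathcal P$ is Young–Gröbner.*
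3. *For every system of $\mathcal P$ and every metric $\|\cdot\|$, the defect of $\|t^Z\cdot\|$ tends to $0$ as $t\to\infty$.*
4. *Every system of $\mathcal P$ with $n$ edges has a metric of defect less than $1/n$.*

*The equivalence of (1) and (2) holds over every field of characteristic zero.*

A quadratic Gröbner basis, or any convergent quadratic rewriting system, gives (4) directly (Proposition 5). The defect is unchanged by Koszul duality (Proposition 6). So Theorem A weakens the hypothesis of [KK] as far as possible, and the hypothesis remains self-dual.

Theorem A involves all weights. The next result involves only weight three. Choose Hermitian inner products on the spaces of shuffle generators, with different degrees orthogonal. Give $\mathcal F(E)$ the *product metric*: use the tensor product on each coloured tree, and make distinct trees orthogonal.

Let $T$ be a two-vertex coloured tree with one marked vertex. Put $R$ at the marked vertex and $E$ at the other, and let $\pi_T$ be the orthogonal projection of $\mathcal F(E)^{(3)}$ onto the resulting subspace. Set $L=\sum_T\pi_T$.

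**Theorem B.** *If every nonzero eigenvalue of $L$ exceeds $1-\frac1{2a+2}$, then $\mathcal P$ is Koszul.*

For binary operads the threshold is $5/6$. One consequence is a Gröbner criterion that assumes neither an order nor termination.

**Corollary C.** *Let $G$ be any set of quadratic tree monomials. Suppose that $R$ has a basis of elements $m-\sum_{m'\notin G}c_{mm'}m'$, for $m\in G$, and that the matrix $(c_{mm'})$ has operator norm less than $\frac1{4a+4}$. If $\dim\mathcal P^{(3)}$ equals the number of cubic monomials with no divisor in $G$, then $\mathcal P$ is Koszul.*

**Theorem D.**

1. *Some binary coloured operads satisfy the hypothesis of Theorem B but have no convergent quadratic rewriting system, for any basis of generators.*
2. *Theorem B becomes false if $\frac1{2a+2}$ is replaced by any number greater than $\frac1{a-1+2\sqrt a}$. These two constants differ by a factor of at most two.*

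### Sources of the methods

Section 3 combines three ideas. They are Garland's method [G, O], the squaring of a sum of projections ([Kn]; see also [CL]), and the passage from a spectral gap to a correlation bound in [AJKPV].

For associative algebras, an angle criterion can already be deduced from [B] and [GRO, Theorem 2.6]. That argument uses one fixed matrix of angles between relation subspaces. For $a\ge2$ the relations change which edges are adjacent, and we handle this with operator-valued bounds.

Section 5 is modelled on generic initial ideals and on Kalai's algebraic shifting. It uses the description of FI-modules in [SS].

## 2. The bar complex

Fix a system with a metric. For $S\subset[n]$ put
$$M(S)=\{x\in H:\ x\text{ is fixed by }\mathfrak S(S),\ \ Q_ix=0\text{ for all }i\in S\}.$$
Set $M_j=M([n]\setminus[j])$ for $j\le n$, and $M_j=0$ for $j>n$. These spaces form an *FI-module* $M$, that is, a functor on finite sets and injections. An injection $[j]\to[j']$ with $j'\le n$ acts by any permutation of $[n]$ extending it.

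For any FI-module $M$, write $\iota:M_j\to M_{j+1}$ for the standard map. Define a complex $K_j(M)$ as follows. Its degree $p$ term is the subspace of $M_{j+p}$ that is alternating in $j+1,\dots,j+p$. Its differential is $\iota$ followed by antisymmetrisation in $j+1,\dots,j+p+1$. The functor $K_j$ is exact.

Call $M$ *$n$-acyclic* if $M_j=0$ for $j>n$ and $H^p(K_j(M))=0$ whenever $j+p<n$.

**Lemma 1.** *Choose any metrics on the systems of $\mathcal P$. If $\mathcal P$ is Koszul, each resulting $M$ is $n$-acyclic. Conversely, if each $K_0(M)$ is exact in degrees below $n$, then $\mathcal P$ is Koszul.*

*Proof.* The space $M(S)$ is the orthogonal complement of
$$\sum_{i\in S}R_i+\sum_{g\in\mathfrak S(S)}(1-g)H .$$
Dividing $H$ by this subspace forgets the labels in $S$ and imposes the relations at those edges. The quotient is therefore the weight $n+1$ part of
$$\bigoplus_T\ \bigotimes_{v\in T}\overline{\mathcal P}(v).\tag{2.1}$$
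Here $T$ runs over coloured trees of the given profile with edges labelled by $[n]\setminus S$, and $\overline{\mathcal P}$ is the positive-weight part of $\mathcal P$. The inclusion $M(S\cup\{i\})\subset M(S)$ is adjoint to the contraction of edge $i$.

The bar complex is
$$B\mathcal P=\bigoplus_T\det(\operatorname{Edges}T)\otimes\bigotimes_v\overline{\mathcal P}(v),$$
with differential the signed sum of contractions. The operad is Koszul exactly when, in each weight $n+1$, the homology is concentrated on trees with $n$ edges [GK, vdL]. This is automatic for $n\le1$.

Up to nonzero scalars in the differential, $K_0(M)$ is adjoint to the weight $n+1$ part of $B\mathcal P$. This proves the converse statement.

In the same way, $K_j(M)$ is adjoint to the weight $n+1$ part of $\bigoplus_T\bigotimes_vB\mathcal P(v)$, where $T$ has $j$ labelled edges. If $\mathcal P$ is Koszul, the Künneth formula puts its homology in degree $n-j$. ∎

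## 3. A vanishing theorem

Put $\varphi(x)=x/(1-x)$. Inequalities between operators are inequalities of Hermitian forms.

**Proposition 2.** *Let $\Lambda_{ij}=\Lambda_{ji}$, for $i\ne j$, be self-adjoint operators on $H$ with $g\Lambda_{ij}g^{-1}=\Lambda_{g(i)g(j)}$. For $i\notin S$ put $D_{i,S}=\sum_{j\in S}\Lambda_{ij}$. Assume:*

*(a) for every $u$ fixed by the transposition $(i\,j)$,*
$$2\operatorname{Re}\langle Q_iu,Q_ju\rangle\ge-\langle\Lambda_{ij}Q_iu,Q_iu\rangle-\langle\Lambda_{ij}Q_ju,Q_ju\rangle;$$

*(b) for every nonempty $S\subsetneq[n]$, all $D_{i,S}<1$ and $\sum_{i\notin S}\varphi(D_{i,S})<|S|$.*

*Then $K_0(M)$ is exact in degrees below $n$.*

*Proof.* The differential in degree $0$ is an inclusion. Let $0<p<n$, and let $x$ be a cocycle of degree $p$ orthogonal to all coboundaries. It suffices to show that $x=0$.

Put $S=[n]\setminus[p]$ and $k=|S|$. The vector $x$ lies in $M(S)$ and is alternating in $[p]$. The cocycle equation reads $x=\sum_{i\le p}(i\ \ p+1)x$. Since $x$ is symmetric in $S$, we may replace $p+1$ by any $j\in S$. Hence
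$$k\|x\|^2=\sum_{i\le p}\sum_{j\in S}\langle(i\,j)x,x\rangle.\tag{3.1}$$

If $z\in M(S\cup\{p\})$, its antisymmetrisation over $[p]$ is a coboundary. So $x\perp z$. As $x$ is alternating, $x\perp M(S\cup\{i\})$ for every $i\le p$.

Fix $i\le p$ and put $U=S\cup\{i\}$. Define
$$x_i=x,\qquad x_j=(i\,j)x\quad(j\in S),\qquad y=\sum_{j\in U}x_j .$$
Then $x_j\in M(U\setminus\{j\})$, and $\mathfrak S(U)$ permutes the $x_j$ according to their indices. So $y$ is fixed by $\mathfrak S(U)$, is orthogonal to $M(U)$, and satisfies $Q_jy=Q_jx_j$ for $j\in U$.

On the $\mathfrak S(U)$-fixed vectors, $\sum_{j\in U}Q_j$ is self-adjoint with kernel $M(U)$. Therefore $y=\sum_{j\in U}Q_ju$ for some $\mathfrak S(U)$-fixed vector $u$. Put $A_j=1-D_{j,U\setminus\{j\}}>0$. Expanding the square and using (a) gives
$$\|y\|^2\ge\sum_{j\in U}\langle A_jQ_ju,Q_ju\rangle .$$
Combining this with the Cauchy–Schwarz inequality,
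$$\|y\|^2=\sum_{j\in U}\langle Q_ju,y\rangle=\sum_{j\in U}\langle Q_ju,x_j\rangle\le\|y\|\Big(\sum_{j\in U}\langle A_j^{-1}x_j,x_j\rangle\Big)^{1/2}.$$
By equivariance, $\|y\|^2=(k+1)\langle y,x\rangle$, and the last sum equals $(k+1)\langle A_i^{-1}x,x\rangle$. Thus $\langle y,x\rangle\le\langle A_i^{-1}x,x\rangle$. Subtracting $\|x\|^2$ gives
$$\sum_{j\in S}\langle(i\,j)x,x\rangle\le\langle\varphi(D_{i,S})x,x\rangle .$$
Sum over $i\le p$. By (3.1) and (b), $x=0$. ∎

**Proof of (4)⇒(1) in Theorem A.** Let $\delta<1/n$ be the defect. On vectors fixed by $(i\,j)$ we have
$$(Q_i+Q_j)^2\ge(1-\delta)(Q_i+Q_j).$$
This is (a) with $\Lambda_{ij}=\delta$. For $|S|=k$, condition (b) reads $k\delta<1$ and $(n-k)k\delta/(1-k\delta)<k$. Both follow from $n\delta<1$. Now apply Proposition 2 and Lemma 1. ∎

**Proof of Theorem B.** Give every system the product metric. Choose $0\le\delta<1/(2a+2)$ such that all nonzero eigenvalues of $L$ are at least $1-\delta$.

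For $n=2$, sum the two labellings of a tree and divide by $\sqrt2$. This identifies each profile component of $\mathcal F(E)^{(3)}$ isometrically with $H^s$, and $L$ with $Q_1+Q_2$. So the systems with two edges have defect at most $\delta$.

For general $n$, let $\Lambda_{ij}$ act by $\delta$ on trees in which edges $i$ and $j$ share a vertex, and by $0$ on other trees. Decompose $H$ according to the coloured tree obtained by contracting $i$ and $j$, recording the weights of its vertices. This decomposition is orthogonal. It is preserved by $Q_i$, $Q_j$ and $(i\,j)$. There are two kinds of summand.

* With one vertex of weight three, the summand is a two-edge system tensored with the other vertex spaces. Here (a) holds with $\Lambda_{ij}=\delta$.
* With two vertices of weight two, $Q_i$ and $Q_j$ act on different tensor factors. They commute, so (a) holds with $\Lambda_{ij}=0$.

The operators in (b) are scalars on each labelled tree, so fix such a tree. Let $p_v$ be the number of edges of $S$ at the vertex $v$. If $i\notin S$ has ends $v$ and $w$, then $D_{i,S}=\delta(p_v+p_w)\le2a\delta<1$. Convexity of $\varphi$ gives
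$$\varphi(D_{i,S})\le\frac{\delta p_v}{1-2\delta p_v}+\frac{\delta p_w}{1-2\delta p_w}.$$
At most $a+1-p_v$ edges outside $S$ meet $v$. Since $2\delta(a+1-p_v)<1-2\delta p_v$, we get
$$\sum_{i\notin S}\varphi(D_{i,S})\le\sum_v\frac{(a+1-p_v)\,\delta p_v}{1-2\delta p_v}<\frac12\sum_vp_v=|S| .$$
Proposition 2 and Lemma 1 finish the proof. ∎

**Proof of Corollary C.** Make the monomials orthonormal, and let $\varepsilon$ be the norm of $(c_{mm'})$. The space $R$ is the graph of an operator of norm $\varepsilon$ over $R^0=\operatorname{span}G$. So the orthogonal projections onto $R$ and $R^0$ differ by at most $\varepsilon$ in norm.

Let $L^0$ be the operator $L$ for $R^0$. The description of $L$ as $Q_1+Q_2$ gives $\|L-L^0\|\le2\varepsilon$. The eigenvalues of $L^0$ lie in $\{0,1,2\}$. Since $\ker L\cong\mathcal P^{(3)}$, the kernels of $L$ and $L^0$ have equal dimensions. By Weyl's inequality, every nonzero eigenvalue of $L$ is at least $1-2\varepsilon$. Theorem B applies. ∎

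## 4. Degenerations and duality

**Lemma 3.** *Fix a metric. Let $g_t$ be invertible $\mathfrak S_n$-equivariant operators on $H$ with $g_tR_i\to R_i^\infty$. Suppose that $(H,R_\bullet^\infty)$ has defect $0$ and that*
$$\dim H/(R_n+(1-s)H)=\dim H/(R_n^\infty+(1-s)H).$$
*Then the defect of $(H,R_\bullet)$ for the metric $\|g_t\cdot\|$ tends to $0$.*

*Proof.* This defect equals that of $(H,g_tR_\bullet)$ for the original metric. The corresponding operators $Q_{n-1}+Q_n$ on $H^s$ converge to the operator of the limit system. Their kernels have the dimension on the left, and the kernel of the limit has the dimension on the right. So their nonzero eigenvalues converge to nonzero eigenvalues of the limit, which are at least $1$. ∎

Let $v_T$ be Young's orthonormal basis of $V_\nu$, indexed by standard tableaux. For $\ell\ge0$, the *elementary system* $(\nu,\ell)$ has $H=V_\nu$. Its subspace $R_n$ is spanned by the $v_T$ in which $n$ lies in a column greater than $\ell$.

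**Lemma 4.** *An elementary system has defect $0$. The $s$-fixed part of $R_n^\perp$ is the $s$-fixed part of the span of those $v_T$ with both $n-1$ and $n$ in the first $\ell$ columns.*

*Proof.* By Young's orthogonal form [OV], $V_\nu$ is an orthogonal sum of blocks invariant under $s$ and $Q_n$. A block is spanned by $v_T$ and $v_{sT}$, or by $v_T$ alone if $sT$ is not standard. Moreover $\langle sv_T,v_T\rangle=1/d$, where $d$ is the content of $n$ minus the content of $n-1$ in $T$.

For $s$-fixed $u$ we have $\langle(Q_{n-1}+Q_n)u,u\rangle=2\|Q_nu\|^2$. So the eigenvalue on the fixed part of a block is $0$ if both entries lie in the first $\ell$ columns. It is $2$ if neither does.

In the remaining case, choose $T$ so that $n$ lies beyond column $\ell$ and $n-1$ does not. Then $d>0$. The unit $s$-fixed vector $u$ of the block satisfies $2|\langle u,v_T\rangle|^2=1+1/d$. The eigenvalue is therefore $1+1/d>1$. ∎

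**Proof of (2)⇒(3)⇒(4) in Theorem A.** By (Y1), the subspaces $W_{\nu,b}$ form a flag in $W_\nu$ that increases from left to right. Choose an orthonormal basis adapted to each flag. This writes $(H,\operatorname{in}R_\bullet)$ as an orthogonal sum of elementary systems, so its defect is $0$. By (Y2), Lemma 3 applies with $g_t=t^Z$. This gives (3), and (4) follows at once. ∎

**Proposition 5.** *If $\mathcal P$ has a convergent quadratic rewriting system, then each of its systems has metrics of arbitrarily small defect in which the labelled tree monomials are orthogonal.*

*Proof.* By termination, there is a function $\rho$ on the finitely many monomials of the given weight and profile that strictly decreases under one-step rewriting. Make the labelled monomials orthonormal, and let $g_t$ multiply a monomial $m$ by $t^{\rho(m)}$.

Then $g_tR_i$ converges to the span of the monomials that have a leading monomial at edge $i$. The limit is the system of the associated monomial operad. Its projections commute, so its defect is $0$.

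By (2.1) with $|S|=2$, the dimensions in Lemma 3 depend only on the dimensions of the operad in weights at most three. These agree for $\mathcal P$ and the monomial operad, because normal monomials form a basis. Lemma 3 applies. ∎

**Proposition 6.** *A system of $\mathcal P$ and the corresponding system of $\mathcal P^!$ have equal defects for dual metrics.*

*Proof.* Up to operadic suspension, which does not change the systems, $\mathcal P^!$ is generated by the desuspension of $E^*$ with relations $R^\perp$. Order the vertices of a labelled tree by their output edges, with the root first. This identifies the dual system with $H^*\otimes\operatorname{sgn}$, equipped with the annihilators of the $R_i$. So duality replaces $s$ by $-s$ and $Q_n$ by $1-Q_n$.

By Jordan's lemma on two projections, $H$ is an orthogonal sum of lines and irreducible planes invariant under $s$ and $Q_n$. Lines contribute only the eigenvalues $0$ and $2$. A plane contributes $2\cos^2\theta$, where $\theta$ is the angle between its $s$-fixed line and its line in $R_n$. Duality replaces both lines by their orthogonal complements, which preserves $\theta$. ∎

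## 5. Koszul operads are Young–Gröbner

The main step is a structure theorem for $n$-acyclic FI-modules. Let $\mathcal A_n$ be the category of finite-dimensional FI-modules that vanish above degree $n$. It is the module category of a finite-dimensional algebra. Its simple objects are the $V_\kappa$ with $|\kappa|\le n$, placed in degree $|\kappa|$. We use two published facts.

**Fact 1** (Pieri, Olver; [SS, Propositions 1.3.3 and 1.3.5]). The projective cover $P(\kappa)$ of $V_\kappa$ in $\mathcal A_n$ is multiplicity-free. Its constituents are the $\mu$ with $|\mu|\le n$ such that $\mu/\kappa$ is a horizontal strip. The submodule generated by $\mu$ consists of the constituents that contain $\mu$.

In particular, a module generated by one copy of $V_\kappa$ is determined by its set of constituents.

**Fact 2** (quasi-hereditary algebras; [DR, Theorem 1]). Totally order the simple objects. Suppose that each $P(\kappa)$ has a nonzero quotient $\Delta(\kappa)$ whose constituents other than its top are smaller than $\kappa$. Suppose also that the kernel is filtered by modules $\Delta(\mu)$ with $\mu>\kappa$. Then there is a module $\nabla$, the sum of the costandard modules, such that the following are equivalent for every $X$:

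* $X$ is filtered by the modules $\Delta(\kappa)$;
* $\operatorname{Ext}^1(X,\nabla)=0$;
* $\operatorname{Ext}^i(X,\nabla)=0$ for all $i\ge1$.

For a finite set $J$ of positive integers, form $\kappa+J$ by adding one box to each column of $\kappa$ indexed by $J$. Call $J$ *admissible* if the result is a Young diagram. Every initial segment $[m]$ is admissible, and so is a union of admissible sets. The content of the box added in column $j$ strictly increases with $j$.

Put $\ell=n-|\kappa|$. The constituents of $P(\kappa)$ are the $\kappa+J$ with $J$ admissible and $|J|\le\ell$. Define the *standard module* $\Delta_n(\kappa)$ to be the quotient of $P(\kappa)$ whose constituents have $J\subset[\ell]$. Put
$$c(\kappa)=\operatorname{cont}(\kappa+[\ell]).$$

For an $\mathfrak S_n$-module $V$, define $I(V)\in\mathcal A_n$ by $I(V)_j=V^{\mathfrak S([n]\setminus[j])}$. The maps $\iota^{n-j}$ give a natural morphism $X\to I(X_n)$ for every $X\in\mathcal A_n$.

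**Lemma 7.**

*(a) Every constituent $\mu$ of $\Delta_n(\kappa)$ satisfies $c(\mu)\le c(\kappa)$.*

*(b) The kernel of $P(\kappa)\to\Delta_n(\kappa)$ is filtered by modules $\Delta_n(\mu)$ with $c(\mu)>c(\kappa)$.*

*(c) If $|\kappa|<n$, there is an exact sequence $0\to\Delta_n(\mu)\to\Delta_n(\kappa)\to\Delta_{n-1}(\kappa)\to0$ for some $\mu$.*

*(d) Put $\nu=\kappa+[\ell]$. Then $\Delta_n(\kappa)$ is the submodule of $I(V_\nu)$ with constituents those $\mu$ for which $\nu/\mu$ is a horizontal strip in the first $\ell$ columns. Every $I(V_\nu)$ is itself standard.*

*Proof.* (a) Let $\mu=\kappa+J$. The diagram $\kappa+[\ell]$ is obtained from $\mu$ by adding boxes in $n-|\mu|$ distinct columns. Using the first $n-|\mu|$ columns instead cannot increase the content.

(b) For admissible $J$ with $|J|\le\ell$, let $\widehat J$ consist of $J$ and the $\ell-|J|$ smallest positive integers outside $J$. This set is admissible. Among the $\ell$-element sets containing $J$, it is the unique one of least added content. Hence $J\subset J'$ implies that either $\widehat J=\widehat{J'}$, or $\widehat{J'}$ has strictly greater added content.

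List the admissible $\ell$-element sets $F$ by decreasing added content. By Fact 1 this gives a filtration of $P(\kappa)$. The factor indexed by $F$ has constituents $\kappa+J$ with $\widehat J=F$.

Let $[m]$ be the largest initial segment contained in $F$. Then $\widehat J=F$ exactly when $F\setminus[m]\subset J\subset F$. Since $m+1\notin F$, the set $F\setminus[m]$ is admissible. Put $\mu=\kappa+(F\setminus[m])$, so that $|\mu|=n-m$. By Fact 1 the factor is $\Delta_n(\mu)$. Finally, $c(\mu)=\operatorname{cont}(\kappa+F)$, which exceeds $c(\kappa)$ unless $F=[\ell]$.

(c) The constituents of the kernel have $\ell\in J\subset[\ell]$. Among the first $\ell$ columns of $\kappa$, let $m+1,\dots,\ell$ be those with the same length as column $\ell$. Every such $J$ contains all of them. By Fact 1 the kernel is $\Delta_n(\kappa+\{m+1,\dots,\ell\})$.

(d) The degree $n$ part of $\Delta_n(\kappa)$ is $V_\nu$. By Fact 1 it lies in every nonzero submodule, so $\Delta_n(\kappa)\to I(V_\nu)$ is injective. The description of the constituents restates the definition. By Pieri's rule, $I(V_\nu)$ is multiplicity-free, with constituents all $\mu$ such that $\nu/\mu$ is a horizontal strip. It therefore equals $\Delta_n(\kappa)$ for $\kappa=(\nu_2,\nu_3,\dots)$. ∎

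Order the diagrams by increasing $c$, then by decreasing size, then arbitrarily. By (a) and (b), Fact 2 applies to the modules $\Delta_n(\kappa)$.

**Theorem 8.** *Every finite-dimensional $n$-acyclic FI-module $M$ is filtered by modules $\Delta_n(\kappa)$.*

*Proof.* We use induction on $n$. The case $n=0$ is trivial. Put $V=M_n$. Since $H^0(K_j(M))=0$ for $j<n$, the map $M\to I(V)$ is injective. Its cokernel $N$ vanishes above degree $n-1$.

Let $j<n$ and $B=[n]\setminus[j]$. Up to nonzero scalars in the differential,
$$K_j(I(V))\cong\big(V\otimes\textstyle\bigwedge^\bullet\mathbb C^B\big)^{\mathfrak S(B)},$$
where the differential is the wedge product with $\sum_{i\in B}e_i$. This complex is exact. Hence $H^p(K_j(N))\cong H^{p+1}(K_j(M))$, and $N$ is $(n-1)$-acyclic.

By induction, $N$ is filtered by modules $\Delta_{n-1}(\kappa)$. Lemma 7(c) and Fact 2 give $\operatorname{Ext}^2(N,\nabla)=0$ in $\mathcal A_n$. Lemma 7(d) gives $\operatorname{Ext}^1(I(V),\nabla)=0$. The long exact sequence now gives $\operatorname{Ext}^1(M,\nabla)=0$. Apply Fact 2. ∎

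**Proof of (1)⇒(2) in Theorem A.** Take a system of a Koszul operad and choose any metric. By Lemma 1 and Theorem 8, the module $M\subset I(H)$ has a standard filtration.

Suppose $c(\kappa)\ge c(\kappa')$. By Lemma 7(a,b), the kernel of $P(\kappa)\to\Delta_n(\kappa)$ has no nonzero map to $\Delta_n(\kappa')$. Hence
$$\operatorname{Ext}^1(\Delta_n(\kappa),\Delta_n(\kappa'))=0 .$$
We can therefore reorder the filtration. This gives decreasing submodules $M^{\ge c}$ such that $M^{\ge c}/M^{\ge c+1}$ is a direct sum of modules $\Delta_n(\kappa)$ with $c(\kappa)=c$.

In degree $n$, the submodule $M^{\ge c}$ is the sum $H_{\ge c}$ of the $Z$-eigenspaces with eigenvalue at least $c$. The quotient $M/M^{\ge c}$ has a standard filtration, so its maps into degree $n$ are injective by Lemma 7(d). It follows that
$$M_j^{\ge c}=M_j\cap H_{\ge c}.$$

For $X\subset H$, let $\operatorname{gr}X$ be the span of the lowest $Z$-eigencomponents of its elements. We have shown that the spaces $\operatorname{gr}M_j$ form a submodule of $I(H)$ that is a direct sum $\bigoplus_\alpha\Delta_n(\kappa_\alpha)$.

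Put $\ell_\alpha=n-|\kappa_\alpha|$. In degree $n$ this sum gives a decomposition $H=\bigoplus_\alpha V_{\nu_\alpha}$. By Lemma 7(d), $\operatorname{gr}M_{n-1}$ is spanned by the vectors $v_T\in V_{\nu_\alpha}$ with $n$ in the first $\ell_\alpha$ columns. Its multiplicity spaces in $W_\nu$ therefore decrease as the box $b$ moves to the right.

Now $M_{n-1}=R_n^\perp$. If $x\in R_n^\perp\cap H_{\ge c}$ and $r\in R_n\cap H_{\le c}$, their components of eigenvalue $c$ are orthogonal. Counting dimensions gives
$$\operatorname{gr}M_{n-1}=(\operatorname{in}R_n)^\perp .$$
This proves (Y1).

By Lemmas 4 and 7(d), the $s$-fixed part of $\operatorname{gr}M_{n-1}$ is
$$\bigoplus_\alpha\Delta_n(\kappa_\alpha)_{n-2}=\operatorname{gr}M_{n-2}.$$
Its dimension is the right side of (Y2). The left side is $\dim M_{n-2}$. This proves (Y2).

Finally, let $\mathcal P$ be defined over any field of characteristic zero. Its presentation is defined over a finitely generated subfield, and that subfield embeds in $\mathbb C$. The $V_\nu$ are defined over $\mathbb Q$. Koszulness, (Y1) and (Y2) are all unchanged by field extension. This completes the proof of Theorem A. ∎

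## 6. Proof of Theorem D

### An operad that rewriting does not reach

Take colours $A,B_1,\dots,B_r$, with $r\ge37$. The generators are commutative operations $p_i:(A,A)\to B_i$ and operations $q_i:(B_i,A)\to A$. Impose the relations
$$J(x,y,z):=\sum_{i=1}^r\big(q_i(p_i(x,y),z)+q_i(p_i(y,z),x)+q_i(p_i(z,x),y)\big)=0,$$
$$p_i(q_i(b,x),y)=0\qquad(1\le i\le r).$$

Make the shuffle monomials orthonormal. Then $L$ is a sum of projections onto unit vectors, each a normalised composite of a relation with a generator. The nonzero eigenvalues of $L$ are those of the Gram matrix of these vectors.

Each generator has exactly one leg with a colour $B_i$. So a cubic monomial has at most one edge of such a colour. Distinct vectors coming from $J$ therefore have disjoint supports. Each of them has $3r$ coefficients equal to $(3r)^{-1/2}$.

Suppose the extra generator in such a vector has index $j$. A monomial relation can occur only in the three terms with $i=j$, and only at their $A$-coloured edge. So the vector lies in a block of the Gram matrix of the form
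$$1+(3r)^{-1/2}\cdot(\text{adjacency matrix of a star with at most three leaves}).$$
All other blocks have integer eigenvalues. Every nonzero eigenvalue of $L$ is thus at least $1-r^{-1/2}>5/6$. By Theorem B the operad is Koszul.

The space of generators in each profile has dimension at most one. So the tree monomials are independent of the basis, up to scalars. In any quadratic rewriting system, the leading monomials are the monomial relations and one term of $J$, say with index $j$.

Reduce $p_j(J(x,y,z),w)$ by the monomial relations. Exactly the terms with $i\ne j$ remain, and all of them are normal. Their sum is zero in the operad. So the rewriting system is not convergent. This proves part 1.

### The constant

Let $\Theta$ be a finite tree with at least three edges and with all degrees at most $a+1$. Let $\rho>1$ be the largest eigenvalue of its line graph, with positive eigenvector $(f_e)$. We construct a non-Koszul operad for which the least nonzero eigenvalue of $L$ is $1-1/\rho$.

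For each vertex $v$, take a Hermitian space $X_v$ with one orthonormal basis vector $z_{ee'}=-z_{e'e}$ for each pair of distinct edges at $v$. For an edge $e=vw$, put
$$u_{v,e}=\sum_{e'\ni v,\ e'\ne e}\sqrt{\frac{f_{e'}}{\rho f_e}}\;z_{ee'}\in X_v,\qquad u_e=u_{v,e}+u_{w,e}\in\bigoplus_vX_v .$$
The eigenvector equation and antisymmetry give
$$\|u_e\|=1,\qquad\langle u_e,u_{e'}\rangle=-1/\rho\ \text{ for adjacent }e,e',\qquad\sum_ef_eu_e=0.\tag{6.1}$$

Root $\Theta$ at a vertex of degree one and fix a planar structure. Attach an output leg to the root and one input leg to each childless vertex. Give each leg its own colour. Give each edge two colours of its own, namely its two orientations.

Define a nonsymmetric operad whose generators are corollas of $\Theta$. Their arities lie between $1$ and $a$. At a vertex $v$ the generators are:

* the space $X_v$, with all edges oriented towards $v$;
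* a unit vector $b_{v,e}$ for each edge $e$ at $v$, with $e$ oriented away from $v$ and the other edges towards $v$.

For each edge $e=vw$ impose the relation
$$u_{v,e}\otimes b_{w,e}+b_{v,e}\otimes u_{w,e}=0 .$$

A tree monomial is a connected subtree $\Theta'\subset\Theta$, and its profile determines $\Theta'$. Each vertex has at most one edge oriented away from it. Counting edges leaves two cases.

* Some boundary edge points out of $\Theta'$. Then no $X_v$ occurs, and there are no relations in this profile.
* All boundary edges point into $\Theta'$. Then exactly one $X_v$ occurs, and its position determines the other generators. The component is $\bigoplus_{v\in\Theta'}X_v$, and the relation at $e$ spans $\mathbb Cu_e$.

By (6.1), the nonzero eigenvalues of $L$ are $1\pm1/\rho$.

Adjacent lines $\mathbb Cu_e$ are distinct, so the Koszul dual cooperad vanishes in weights three and above. In the profile of the whole tree $\Theta$, its cobar complex is
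$$\bigoplus_e\mathbb Cu_e\longrightarrow\bigoplus_vX_v .$$
By (6.1) this map is not injective. Hence the operad is not Koszul.

It remains to choose $\Theta$. If $N$ is the vertex–edge incidence matrix of $\Theta$, the line graph has adjacency matrix $N^{\mathsf T}N-2$. So $\rho+2$ is the largest eigenvalue of $NN^{\mathsf T}$, which is the degree matrix plus the adjacency matrix of $\Theta$.

The infinite $(a+1)$-regular tree has spectral radius $2\sqrt a$ [Ke]. Taking $\Theta$ to be larger and larger balls in it therefore gives $\rho\to a-1+2\sqrt a$. Finally, $2a+2\le2(a-1+2\sqrt a)$. This proves part 2. ∎
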